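\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On $K$-stability of Fano manifolds at a very general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Fano manifold of Picard rank one and index one is $K$-semistable at a very general point, and that this fails without the assumption on the index.
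\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Odaka and Okada conjectured that every complex Fano manifold of Picard rank one is $K$-semistable \cite{OO}. Fujita showed that the quintic del Pezzo fourfold and fivefold, of indices $3$ and $4$, are counterexamples \cite{Fu17}. To our knowledge, the case of index one is open.

\begin{problem*}
Is every Fano manifold $X$ with $\Pic(X)=\ZZ K_X$ $K$-semistable?
\end{problem*}

\noindent The answer is positive for hypersurfaces \cite{Fu19}, for complete intersections whose dimension is at least ten times their codimension \cite{Zh}, and for threefolds of degree at most $16$ \cite{AZ23}; see also \cite[Problem~10]{XZa}. All these results concern explicitly described varieties.

A Fano manifold is $K$-semistable if and only if its local stability threshold $\delta_x(X)$ is at least $1$ at every point $x$. We prove this inequality at a very general point, in all dimensions and without any classification.

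\begin{maintheorem*}
Let $X$ be a complex Fano manifold that satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\Pic(X)=\ZZ K_X$;
\item[(b)] two general points of $X$ are joined by a chain of rational curves with trivial normal bundle.
\end{enumerate}
Then $\delta_x(X)\geqslant 1$ for a very general point $x\in X$. In contrast, the quintic del Pezzo fivefold has $\delta_x\leqslant\frac{45}{46}$ at every point $x$.
\end{maintheorem*}

\noindent Thus the local form of the conjecture of Odaka and Okada at a very general point is true in index one and false in general. This falls short of the Problem itself: we confine all destabilizing centers to a countable union of proper subvarieties, but we do not exclude them. In case (b) they do occur, for instance on the del Pezzo surface of degree $7$. Condition (b) holds for every Fano manifold of Picard rank one that is covered by rational curves of anticanonical degree $2$, see \cite[IV.4.14]{Ko}.

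The closest earlier results are those of Ran and Clemens \cite{RC} and of Lyu and Zhang \cite{LZ}. They combine jets with slopes of the tangent bundle to control the multiplicities of sections at a general point, and so bound $(-K_X)^n$. Here we control all valuations whose center contains that point. The opposite implication, from $K$-semistability to slopes, is proved algebraically in \cite{XZb}.

Several of our tools are classical. The use of instability flags of tensors goes back to Bogomolov \cite{Bo}, and differentiation at a general point is used as in \cite{EKL}. Jets modulo Frobenius powers appear in \cite{MS}, and Lemma~\ref{lemma:inject} is modelled on the theorem of Andersen and Haboush for flag varieties \cite{An,Ha}.

\subsection{Plan of the paper}
Section 2 fixes notation and recalls known results. In Section 3 we attach a tensor, the Wronskian, to a linear system and study its coordinates. Section 4 contains the proof of the Main Theorem.

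\subsection{Plan of the proof}
Let $s_1,\dots,s_N$ be a basis of $H^0(X,-mK_X)$, and let $E$ be a prime divisor over $X$ whose center contains a very general point. We want to show that $\sum\ord_E(s_i)\leqslant mNA_X(E)$.
\begin{enumerate}
\item We bound $\sum\ord_E(s_i)$ by the weight of any coordinate of the Wronskian that does not vanish on $E$ (Lemma~\ref{lemma:valuation}).
\item Kempf's flag of the Wronskian bounds this weight in terms of the first Chern classes of subsheaves of $\Omega_X$ (Lemma~\ref{lemma:kempf}).
\item In case (a) these classes are negative multiples of $-K_X$, which gives the required bound (Lemma~\ref{lemma:index}).
\item In case (b) we take $m=\frac{p-1}{2}$ and reduce modulo $p$. The sections are then determined by their jets modulo $p$-th powers, and an elementary count replaces step (2) (Lemmas~\ref{lemma:box}, \ref{lemma:inject} and \ref{lemma:conics}).
\item We cover the quintic del Pezzo fivefold by destabilizing planes (Lemma~\ref{lemma:fivefold}).
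\end{enumerate}

\section{Preliminary results}

\noindent Let $X$ be a smooth projective variety of dimension $n$. A prime divisor over $X$ is a prime divisor $E$ on a smooth projective variety $Y$ with a birational morphism $\pi\colon Y\to X$. Its center is $\pi(E)$, and its log discrepancy is $A_X(E)=1+\ord_E(K_{Y/X})$.

Suppose that $X$ is a complex Fano manifold. For $m\gg0$ put $N_m=h^0(X,-mK_X)$ and
$$
S_m(E)=\frac{1}{mN_m}\max\sum_{i=1}^{N_m}\ord_E(s_i),
$$
where the maximum is taken over all bases of $H^0(X,-mK_X)$. It is attained by any basis compatible with the filtration by $\ord_E$.

\begin{theorem}[\cite{FO,BJ}]\label{theorem:limit}
The sequence $S_m(E)$ converges to
$$
S_X(E)=\frac{1}{(-K_X)^n}\int_0^\infty\mathrm{vol}\big(\pi^*(-K_X)-tE\big)\,dt.
$$
The manifold $X$ is $K$-semistable if and only if $A_X(E)\geqslant S_X(E)$ for all $E$.
\end{theorem}

\begin{definition}[see \cite{AZ22}]
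For $x\in X$, the local stability threshold $\delta_x(X)$ is the infimum of $A_X(E)/S_X(E)$ over all prime divisors $E$ over $X$ whose center contains $x$.
\end{definition}

\begin{definition}
A rational curve with trivial normal bundle is an unramified morphism $f\colon\PP^1\to X$ such that $f^*T_X/T_{\PP^1}\cong\OO^{\oplus(n-1)}$.
\end{definition}

\begin{lemma}\label{lemma:subsheaves}
Let $X$ be a complex Fano manifold with $\Pic(X)=\ZZ H$, where $H$ is ample. If $F\subseteq\Omega_X$ is a nonzero subsheaf and $c_1(F)=kH$, then $k\leqslant-1$.
\end{lemma}

\begin{proof}
Let $j$ be the rank of $F$. Then $H^0(X,\Omega_X^j(-kH))\ne0$. If $j=n$, the claim follows from the ampleness of $-K_X$. If $j<n$, the Kodaira--Akizuki--Nakano theorem excludes $k>0$, and $h^0(\Omega^j_X)=h^j(\OO_X)=0$ excludes $k=0$.
\end{proof}

Let $M$ be a vector space with a basis $e_1,\dots,e_n$, and let $\WW$ be a representation of $\mathrm{GL}(M)$. Given integers $\lambda_1\geqslant\dots\geqslant\lambda_n$, we write $\WW_\mu$ for the subspace of weight $\mu$ for the subgroup $\lambda(t)=\mathrm{diag}(t^{\lambda_1},\dots,t^{\lambda_n})$. Let $P$ be the stabilizer of the flag formed by the subspaces $\langle e_i:\lambda_i\geqslant a\rangle$. Then $P$ preserves $\WW_{\geqslant\mu}$, and it acts on $\WW_\mu=\WW_{\geqslant\mu}/\WW_{>\mu}$ through its Levi quotient.

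\begin{theorem}[{\cite[Theorem~4.2]{Ke}, \cite[Proposition~1.12]{RR}}]\label{theorem:kempf}
Let $M$ be an $n$-dimensional vector space over a field of characteristic zero. Let $\WW$ be a polynomial representation of $\mathrm{GL}(M)$ that is homogeneous of positive degree, and let $0\ne\omega\in\WW$. Then there are a basis of $M$, integers $\lambda_1\geqslant\dots\geqslant\lambda_n$ and $\mu>0$, and a homogeneous polynomial $\Phi$ of degree $q>0$ on $\WW_\mu$ such that:
\begin{itemize}
\item $\omega\in\WW_{\geqslant\mu}$, and $\Phi$ does not vanish at the image $\overline{\omega}\in\WW_\mu$ of $\omega$;
\item $\Phi(gu)=\chi(g)\Phi(u)$ for $g\in P$, where $\chi$ is a character of $P$ with $\chi(\mathrm{diag}(t_1,\dots,t_n))=\prod t_i^{qb_i}$, and $(b_1,\dots,b_n)$ is a positive multiple of $(\lambda_1,\dots,\lambda_n)$.
\end{itemize}
\end{theorem}

\noindent Here $\omega$ is unstable because the scalars contract it to zero. The subgroup $\lambda$ is its optimal destabilizing subgroup, which Kempf's theorem provides over the ground field.

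\section{Geometry of Wronskians}

\noindent In this section $X$ is a smooth projective variety of dimension $n$ over an algebraically closed field $k$ of any characteristic, $K$ is its function field, and $L$ is a line bundle on $X$. We fix a subspace $V\subseteq H^0(X,L)$ of dimension $N\geqslant2$ with a basis $s_1,\dots,s_N$.

\subsection{Construction of the Wronskian}
If $k$ has characteristic zero, let $\mathcal{P}$ be the completion of $K\otimes_kK$ along the diagonal. If $k$ has characteristic $p$, let $\mathcal{P}=K\otimes_{K^p}K$. We view $\mathcal{P}$ as a $K$-algebra through the first factor and denote its maximal ideal by $J$.

Local coordinates $z_1,\dots,z_n$ on any smooth model of $K$ identify $\mathcal{P}$ with $K[[h_1,\dots,h_n]]$ in the first case and with $K[h_1,\dots,h_n]/(h_1^p,\dots,h_n^p)$ in the second. Under this identification
$$
1\otimes s=\sum_\alpha D^\alpha(s)\,h^\alpha,\qquad D^\alpha=\frac{1}{\alpha!}\frac{\partial^{|\alpha|}}{\partial z^\alpha}.
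$$
In characteristic $p$, all multi-indices are understood to satisfy $0\leqslant\alpha_i\leqslant p-1$. We have $J^j/J^{j+1}=\mathsf{S}^j\Omega_K$, where $h_i$ corresponds to $dz_i$. Here $\mathsf{S}^\bullet$ is the symmetric algebra, taken modulo $p$-th powers of linear forms in characteristic $p$.

Trivialize $L$ at the generic point and consider the $K$-linear map $K\otimes_kV\to\mathcal{P}$, whose matrix is $(D^\alpha s_i)$. In characteristic zero this map is injective, because the Taylor series of the $s_i$ at a closed point are linearly independent. In characteristic $p$ we assume that
\begin{equation}\label{eq:inject}
V\to L\otimes\OO_{X,x}/\mm_x^{[p]}\ \text{ is injective for a general point }x\in X,
\end{equation}
where $\mm_x^{[p]}$ is generated by the $p$-th powers of the elements of $\mm_x$. Then the map is injective for the same reason.

Let $V^j\subseteq K\otimes V$ be the preimage of $J^j$, and put $r_j=\dim V^j/V^{j+1}$. Taking leading terms gives embeddings
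$$
V^j/V^{j+1}\hookrightarrow\mathsf{S}^j\Omega_K\otimes L,
$$
which do not depend on the trivialization of $L$. For a vector space or a vector bundle $M$, put
$$
\WW(M)=\bigotimes_j\textstyle\bigwedge^{r_j}\mathsf{S}^jM.
$$
The \emph{Wronskian} of $V$ is the image $\omega\ne0$ of $s_1\wedge\dots\wedge s_N$ under the map
$$
\det(K\otimes V)=\bigotimes_j\det(V^j/V^{j+1})\hookrightarrow\WW(\Omega_K)\otimes L^N.
$$
A change of the basis of $V$ multiplies $\omega$ by a nonzero constant.

A basis of $M$ gives coordinates on $\WW(M)$. They are indexed by the sets $I$ of multi-indices that have exactly $r_j$ elements of degree $j$ for each $j$. The coordinate $I$ has weight
$$
\wt(I)=\sum_{\alpha\in I}\alpha\in\ZZ_{\geqslant0}^n.
$$
With respect to $dz_1,\dots,dz_n$, the coordinates of $\omega$ are
\begin{equation}\label{eq:coordinates}
\omega_I=\pm\det\big(D^\alpha s_i\big)_{\alpha\in I,\ 1\leqslant i\leqslant N}.
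\end{equation}
Indeed, this matrix becomes block triangular in a basis of $K\otimes V$ compatible with the subspaces $V^j$. In particular, $\omega$ is a regular section of $\WW(\Omega_X)\otimes L^N$.

\subsection{Orders of vanishing}

\begin{definition}
Let $z$ be a scheme-theoretic point of $X$ with residue field $\kappa(z)$. We say that $\omega$ is \emph{$b$-bounded at $z$} if the following holds. For every field extension $\kappa'$ of $\kappa(z)$, every basis of $\Omega_X\otimes\kappa'$ and every $w\in\ZZ^n_{\geqslant0}$, the tensor $\omega(z)$ has a nonzero coordinate $I$ with
$$
\langle\wt(I),w\rangle\leqslant b\,(w_1+\dots+w_n).
$$
\end{definition}

\noindent This property is preserved by extensions of the ground field.

\begin{lemma}\label{lemma:valuation}
Let $E$ be a prime divisor over $X$, and let $z$ be the generic point of its center. If $\omega$ is $b$-bounded at $z$, then every basis of $V$ satisfies
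$$
\sum_{i=1}^N\ord_E(s_i)\leqslant b\,A_X(E).
$$
\end{lemma}

\begin{proof}
Trivialize $L$ near $z$, and let $O$ be the valuation ring of $\ord_E$. Choose coordinates $t,y_2,\dots,y_n$ at a general point of $E$ such that $E=\{t=0\}$. Consider the lattices
$$
\Lambda_0=\Omega_{X,z}\otimes O\ \subseteq\ \Lambda=O\,\frac{dt}{t}\oplus O\,dy_2\oplus\dots\oplus O\,dy_n
$$
in $\Omega_K$. The length of $\Lambda/\Lambda_0$ is $A_X(E)$. Hence there are a basis $e_1,\dots,e_n$ of $\Lambda_0$ and integers $w_i\geqslant0$ such that the forms $t^{-w_i}e_i$ are a basis of $\Lambda$ and $\sum w_i=A_X(E)$.

Put $d=\sum\ord_E(s_i)$. By \eqref{eq:coordinates}, the coordinates of $\omega$ with respect to $dt/t,dy_2,\dots,dy_n$ are $\pm\det(t^{\alpha_1}D^\alpha s_i)$. The operators $t^{\alpha_1}D^\alpha$ are polynomials in $t\partial_t,\partial_{y_2},\dots,\partial_{y_n}$, so they do not decrease $\ord_E$. Therefore $\omega\in t^d\,\WW(\Lambda)$.

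Let $c_I\in O$ be the coordinates of $\omega$ with respect to $e_1,\dots,e_n$. Its coordinates with respect to the basis $t^{-w_i}e_i$ are $c_I\,t^{\langle\wt(I),w\rangle}$. Thus
$$
d\leqslant\ord_E(c_I)+\langle\wt(I),w\rangle
$$
for all $I$. The residues of the $c_I$ are the coordinates of $\omega(z)$ over the field $O/tO$. By assumption, there is a set $I$ such that $c_I$ is a unit and $\langle\wt(I),w\rangle\leqslant b\,A_X(E)$.
\end{proof}

\subsection{The Wronskian in characteristic zero}

\begin{lemma}\label{lemma:kempf}
Suppose that $k$ has characteristic zero. Then there are nonzero subsheaves $F_1\subset\dots\subset F_l=\Omega_X$ and rational numbers $a_1,\dots,a_l\geqslant0$ such that:
\begin{enumerate}
\item the class $NL+\sum a_ic_1(F_i)$ is $\QQ$-linearly equivalent to an effective divisor;
\item $\omega$ is $(a_1+\dots+a_l)$-bounded at all points of a dense open subset of $X$.
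\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\WW(\Omega_K)$ is homogeneous of degree $\sum jr_j$, which is positive because $N\geqslant2$. Apply Theorem~\ref{theorem:kempf} to $\omega$ over the field $K$. In the coordinates given by the resulting basis $e_1,\dots,e_n$, the space of semi-invariants of degree $q$ and character $\chi$ is defined over $\QQ$. So we may assume that $\Phi$ has rational coefficients.

Every monomial of $\Phi$ is a product of $q$ coordinates $I_1,\dots,I_q$ with
\begin{equation}\label{eq:monomial}
\wt(I_1)+\dots+\wt(I_q)=q\,(b_1,\dots,b_n).
\end{equation}
In particular, $b_1\geqslant\dots\geqslant b_n\geqslant0$.

Let $n_1<\dots<n_{l-1}$ be the indices $i<n$ with $\lambda_i>\lambda_{i+1}$, and put $n_l=n$ and $b_{n+1}=0$. Let $F_i\subseteq\Omega_X$ be the saturated subsheaf with generic fiber $\langle e_1,\dots,e_{n_i}\rangle$, and put $a_i=b_{n_i}-b_{n_i+1}$. Then $a_i\geqslant0$ and $\sum a_i=b_1$.

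The sheaves $F_i$ are subbundles over an open subset $X^\circ$ whose complement has codimension at least two. Call a local frame of $\Omega_X$ on $X^\circ$ \emph{adapted} if its first $n_i$ elements span $F_i$ for each $i$. Two adapted frames differ by an element of $P$. Hence $\omega$ lies in $\WW_{\geqslant\mu}$ in every adapted frame, and $\Phi(\overline{\omega})$ is a nonzero regular function once $L$ is trivialized. Since $\Phi$ is a semi-invariant, these functions glue to a nonzero section $\sigma$ of
$$
L^{qN}\otimes\bigotimes_{i=1}^l\det(F_i/F_{i-1})^{qb_{n_i}}\cong L^{qN}\otimes\bigotimes_{i=1}^l\det(F_i)^{qa_i}
$$
over $X^\circ$, where $F_0=0$. This section extends to $X$, which proves (1).

Let $z\in X^\circ$ be a point with $\sigma(z)\ne0$. Fix a basis $e_1',\dots,e_n'$ of $M=\Omega_X\otimes\kappa'$ and a vector $w\in\ZZ^n_{\geqslant0}$. Let $\nu$ be the minimum of $\langle\wt(I),w\rangle$ over the nonzero coordinates of $\omega(z)$. The subspaces $\langle e_i':w_i\geqslant a\rangle$ form a filtration of $M$, and $\nu$ is the level of $\omega(z)$ in the induced filtration of $\WW(M)$. So $\nu$ can be computed in any basis compatible with this filtration.

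Any two filtrations of a vector space have a common compatible basis. Thus we may compute $\nu$ in a basis adapted to the flag $F_i\otimes\kappa'$, after replacing $w$ by a permutation $w'$ of it. In this basis $\Phi(\overline{\omega}(z))\ne0$, so some monomial of $\Phi$ is a product of nonzero coordinates $I_1,\dots,I_q$ of $\omega(z)$. By \eqref{eq:monomial},
$$
\nu\leqslant\frac1q\sum_{j=1}^q\langle\wt(I_j),w'\rangle=\sum_{i=1}^nb_iw_i'\leqslant b_1\sum_{i=1}^nw_i.
$$
This proves (2).
\end{proof}

\subsection{The Wronskian in positive characteristic}

\begin{lemma}\label{lemma:box}
Suppose that $k$ has characteristic $p$ and that \eqref{eq:inject} holds. Then $\omega$ is $\frac{(p-1)N}{2}$-bounded at all points of a dense open subset of $X$.
\end{lemma}

\begin{proof}
Shrinking $X$, we fix coordinates $z_1,\dots,z_n$ and trivialize $L$. Let $W^j\subseteq\mathsf{S}^j\Omega_K$ be the space of leading terms of the elements of $V^j$. We claim that $W=\bigoplus W^j$ is stable under the derivations $\partial/\partial h_l$.

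Take $u=\sum c_i\otimes s_i\in V^j$, so that $\sum c_iD^\alpha s_i=0$ for $|\alpha|<j$. Differentiating, we get
$$
\sum_i\frac{\partial c_i}{\partial z_l}\,D^\alpha s_i=-\sum_ic_i\,\frac{\partial}{\partial z_l}D^\alpha s_i\qquad\text{for }|\alpha|<j.
$$
Let $\epsilon_l$ be the $l$-th unit vector. The operator $\frac{\partial}{\partial z_l}D^\alpha$ equals $(\alpha_l+1)D^{\alpha+\epsilon_l}$ if $\alpha_l<p-1$, and it is zero otherwise. Hence $-\sum\frac{\partial c_i}{\partial z_l}\otimes s_i$ lies in $V^{j-1}$, and its term of degree $j-1$ is the derivative with respect to $h_l$ of the term of degree $j$ of $u$. This proves the claim.

Over a dense open subset, $W$ extends to a graded subbundle of $\mathsf{S}^\bullet\Omega_X$ and $\omega$ does not vanish. At a point $z$ of this subset, $\omega(z)$ is a Pl\"ucker vector of the graded subspace $W(z)$, and $W(z)$ is stable under all directional derivatives.

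Fix any basis of $\Omega_X\otimes\kappa'$. Let $I$ be the set of exponents of the lexicographically leading monomials of the nonzero homogeneous elements of $W(z)\otimes\kappa'$. The coordinate $I$ of $\omega(z)$ is nonzero, as one sees from a basis in echelon form. If $\alpha\in I$ and $\alpha_l>0$, then $\alpha_l$ is invertible in $k$, and differentiation shows that $\alpha-\epsilon_l\in I$.

So every line parallel to the $l$-th axis meets $I$ in an initial segment of $\{0,\dots,p-1\}$. The average of $\alpha_l$ on such a segment is at most $\frac{p-1}{2}$. Therefore every entry of $\wt(I)$ is at most $\frac{(p-1)N}{2}$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent Case (a) is the case $r=1$ of the following lemma.

\begin{lemma}\label{lemma:index}
Let $X$ be a complex Fano manifold with $\Pic(X)=\ZZ H$ and $-K_X=rH$, where $r>0$. Then $\delta_x(X)\geqslant\frac1r$ for a very general point $x\in X$.
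\end{lemma}

\begin{proof}
For $m\gg0$, apply Lemma~\ref{lemma:kempf} to $L=mrH$ and $V=H^0(X,L)$. Write $c_1(F_i)=k_iH$. By Lemma~\ref{lemma:subsheaves} we have $k_i\leqslant-1$, so that
$$
0\leqslant mrN_m+\sum a_ik_i\leqslant mrN_m-\sum a_i.
$$
Thus the Wronskian is $mrN_m$-bounded on a dense open subset $U_m$. By Lemma~\ref{lemma:valuation}, we have $S_m(E)\leqslant rA_X(E)$ whenever the center of $E$ meets $U_m$.

Let $x$ lie in all the sets $U_m$. Then Theorem~\ref{theorem:limit} gives $S_X(E)\leqslant rA_X(E)$ for every $E$ whose center contains $x$.
\end{proof}

\begin{lemma}\label{lemma:inject}
Let $X$ be a smooth projective variety over an algebraically closed field of odd characteristic $p$. Suppose that two general points of $X$ are joined by a chain of rational curves with trivial normal bundle. Then \eqref{eq:inject} holds for $L=-\frac{p-1}{2}K_X$ and $V=H^0(X,L)$.
\end{lemma}

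\begin{proof}
Let $f\colon\PP^1\to X$ be a rational curve with trivial normal bundle. Then $H^1(f^*T_X)=0$, so the scheme of morphisms from $\PP^1$ to $X$ is smooth at $f$. Choose a smooth locally closed subvariety $B$ through $f$ whose tangent space maps isomorphically onto $H^0(f^*T_X/T_{\PP^1})$. The evaluation map $\PP^1\times B\to X$ is \'etale along $\PP^1\times\{f\}$.

Since $\deg f^*(-K_X)=2$, the pullback of $L$ is $\OO_{\PP^1}(p-1)$ after shrinking $B$. Let $u_2,\dots,u_n$ be local coordinates on $B$ at $f$. A section $s\in V$ pulls back to a series
$$
\sum_\beta g_\beta\,u^\beta,\qquad g_\beta\in H^0\big(\PP^1,\OO(p-1)\big).
$$
Take a point $t\in\PP^1$. By \'etaleness, $s\in\mm_{f(t)}^{[p]}L$ if and only if $g_\beta$ vanishes to order at least $p$ at $t$ for every $\beta$ whose entries are all less than $p$. This means that all these $g_\beta$ are zero, which is a condition independent of $t$.

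Hence the condition $s\in\mm_x^{[p]}L$ propagates along chains. If it holds at a general point $x$, then $s$ vanishes on a dense subset of $X$, so $s=0$.
\end{proof}

\begin{lemma}\label{lemma:conics}
Let $X$ be a complex Fano manifold that satisfies condition \textup{(b)}. Then $\delta_x(X)\geqslant1$ for a very general point $x\in X$.
\end{lemma}

\begin{proof}
The chains in (b) form countably many families, so the endpoints of one family dominate $X\times X$. Spread out $X$ and this family over a finitely generated subring $R_0\subset\CC$ that is smooth over $\ZZ$. We get a smooth projective $R_0$-scheme $\mathcal{X}$. After localizing $R_0$, all its geometric fibers satisfy (b).

Let $x\in X(\CC)$ be a point that maps to the generic point of $\mathcal{X}$. This excludes only countably many proper subvarieties of $X$. Let $E\subset Y$ be a prime divisor over $X$ whose center contains $x$.

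Spread out $x$, the morphism $Y\to X$ and the divisor $E$ over a finitely generated ring $R$ with $R_0\subseteq R\subset\CC$. After localizing $R$, we may assume the following:
\begin{itemize}
\item $R$ is smooth over $\ZZ$, and the morphism $\operatorname{Spec}R\to\mathcal{X}$ defined by $x$ is flat;
\item in every geometric fiber, $E$ reduces to a prime divisor on a smooth birational model, with the same log discrepancy, whose center contains the reduction of $x$.
\end{itemize}
Let $p$ be a large prime, and put $m=\frac{p-1}{2}$. Let $\pp\subset R$ be a minimal prime over $p$, and put $\pp_0=\pp\cap R_0$. Denote by $k_0\subseteq k$ algebraic closures of the residue fields of $\pp_0$ and $\pp$. By flatness, $\pp_0$ is minimal over $p$, and the reduction $x_k$ maps to the generic point of $\mathcal{X}_{k_0}$.

The local rings at $\pp_0$ and $\pp$ are discrete valuation rings. The sections of $-mK$ over the first ring form a free module of rank $N_m$. Its reduction gives a subspace $V\subseteq H^0(\mathcal{X}_{k_0},-mK)$ of dimension $N_m$.

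By Lemmas~\ref{lemma:inject} and \ref{lemma:box}, the Wronskian of $V$ is $mN_m$-bounded on a dense open subset of $\mathcal{X}_{k_0}$. The base change of this subset to $k$ contains $x_k$, so it meets the center of $E_k$. By Lemma~\ref{lemma:valuation}, every basis $\bar s_1,\dots,\bar s_{N_m}$ of $V\otimes k$ satisfies
$$
\sum\ord_{E_k}(\bar s_i)\leqslant mN_m\,A_X(E).
$$

The filtration by $\ord_E$ on the module of sections over $R_\pp$ consists of saturated submodules, so it has a compatible basis $s_1,\dots,s_{N_m}$. This basis computes $S_m(E)$. It reduces to a basis of $V\otimes k$, and $\ord_{E_k}(\bar s_i)\geqslant\ord_E(s_i)$. Therefore $S_m(E)\leqslant A_X(E)$. Letting $p\to\infty$ and using Theorem~\ref{theorem:limit}, we get $S_X(E)\leqslant A_X(E)$.
\end{proof}

\begin{lemma}\label{lemma:fivefold}
Let $X$ be a smooth hyperplane section of $G=\Gr(2,5)$. Then $\delta_x(X)\leqslant\frac{45}{46}$ for every point $x\in X$.
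\end{lemma}

\begin{proof}
The fivefold $X$ parametrizes the two-dimensional subspaces of $\CC^5$ that are isotropic for a skew form of rank $4$. We have $-K_X=4H$, where $H$ is the Pl\"ucker class.

Let $e_0$ span the kernel of the form. The image of the subspace $x$ in $\CC^5/\langle e_0\rangle$ lies in a Lagrangian subspace. So there is a basis $e_0,e_1,e_2,f_1,f_2$ in which the form is $e_1^*\wedge f_1^*+e_2^*\wedge f_2^*$ and $x$ lies in the plane
$$
\Pi=\Gr\big(2,\langle e_0,e_1,e_2\rangle\big)\subset X.
$$
Let $E$ be the exceptional divisor of the blowup of $\Pi$. Then $A_X(E)=3$.

Define the weight of a Pl\"ucker coordinate to be the number of the vectors $f_1,f_2$ among its two indices. Consider the chart of $G$ formed by the subspaces spanned by
$$
e_1+u_1e_0+v_{11}f_1+v_{12}f_2,\qquad e_2+u_2e_0+v_{21}f_1+v_{22}f_2.
$$
In this chart $X=\{v_{12}=v_{21}\}$ and $\Pi=\{v=0\}$, and a Pl\"ucker coordinate of weight $j$ is homogeneous of degree $j$ in $v$. Hence a nonzero section of $mH$ of weight $j$ has order exactly $j$ along $E$.

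Put $h(m)=h^0(G,mH)$, a polynomial of degree $6$. The space $H^0(G,mH)$ is a representation of $\mathrm{GL}_5$, so the five basis vectors contribute equally to the sum of its weights. Thus its total weight is $\frac25\cdot2m\,h(m)$. The equation of $X$ has weight $1$, and $H^0(X,mH)$ is the quotient of $H^0(G,mH)$ by the multiples of this equation. So its total weight is
$$
\frac45m\,h(m)-\Big(\frac45(m-1)+1\Big)h(m-1)=\frac45m\big(h(m)-h(m-1)\big)-\frac15h(m-1).
$$
We divide by $m\big(h(m)-h(m-1)\big)$ and let $m\to\infty$. Since $-K_X=4H$, we obtain
$$
S_X(E)=4\Big(\frac45-\frac15\cdot\frac16\Big)=\frac{46}{15}.
$$
Therefore $\delta_x(X)\leqslant A_X(E)/S_X(E)=\frac{45}{46}$.
\end{proof}

\noindent Lemmas~\ref{lemma:index}, \ref{lemma:conics} and \ref{lemma:fivefold} together prove the Main Theorem.

\end{document}
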